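\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\uc}{u^{\scriptscriptstyle C}}
\newcommand{\ub}{u^{\scriptscriptstyle B}}
\newcommand{\vc}{v^{\scriptscriptstyle C}}
\newcommand{\vb}{v^{\scriptscriptstyle B}}
\newcommand{\buc}{\bar u^{\scriptscriptstyle C}}
\newcommand{\bub}{\bar u^{\scriptscriptstyle B}}
\newcommand{\bvc}{\bar v^{\scriptscriptstyle C}}
\newcommand{\bvb}{\bar v^{\scriptscriptstyle B}}
\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm I\hspace{-1pt}I}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\begin{center}
{\LARGE\bf Scalar products in $GL(3)$-based models with\\[1ex]
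trigonometric $R$-matrix. A short proof of\\[1.4ex] the determinant representation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}

\begin{abstract}
We give a short proof of Slavnov's determinant formulas for the scalar product of a twisted on-shell and an on-shell Bethe vector in $GL(3)$-based models with a trigonometric $R$-matrix. All Bethe parameters of one vector are multiplied by a common factor. As functions of this factor, the scalar product and the determinant have the same poles and residues, vanish at zero and are bounded at infinity. No sum over partitions has to be evaluated.
\end{abstract}

\section{Introduction}

In models solvable by the algebraic Bethe ansatz \cite{FadST79,KulR83}, form factors are computed from scalar products of Bethe vectors. For $GL(3)$-invariant models a generic scalar product is a sum over partitions of the Bethe parameters \cite{Res86}. Belliard, Pakuliak, Ragoucy and Slavnov \cite{BelPRS12} reduced this sum to one determinant when one vector is on-shell and the other is on-shell for a special twist.

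The trigonometric $R$-matrix of the $GL(3)$-based models is
\begin{multline}\label{R}
R(u,v)=f(u,v)\sum_{i=1}^3\E_{ii}\otimes\E_{ii}
+\sum_{i<j}\bigl(\E_{ii}\otimes\E_{jj}+\E_{jj}\otimes\E_{ii}\bigr)\\
+g(u,v)\sum_{i<j}\bigl(u\,\E_{ij}\otimes\E_{ji}+v\,\E_{ji}\otimes\E_{ij}\bigr),
\end{multline}
where $\E_{ij}$ are the $3\times3$ matrix units, $q^2\ne0,1$, and
\begin{equation}
f(u,v)=\frac{qu-q^{-1}v}{u-v},\qquad g(u,v)=\frac{q-q^{-1}}{u-v}.
\end{equation}
The sum formula for this $R$-matrix is due to Pakuliak, Ragoucy and Slavnov \cite{PakRS13,PakRS14}. From it Slavnov \cite{Sla15} derived determinant representations for two families of twists. His proof inserts two different expansions of the highest coefficients, regroups the Bethe parameters into eight sub-subsets, and removes the sums with three summation lemmas for Izergin determinants. We know of no other proof. Short derivations exist for the $GL(2)$ formula of \cite{Sla89}, see \cite{BelS19,Lia19}, and the norm is known in any rank \cite{HutLPRS18}. For $GL(3)$-invariant models, recursions based on the action of the transfer matrix have led to multiple integrals \cite{Whe13}.

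We start from the same sum formula as \cite{Sla15}, but only read off its poles and its asymptotics. The main step is to multiply \emph{all} parameters of one Bethe vector by a variable $\zeta$. The poles that relate two parameters of the same vector, whose residues are complicated, are then not poles in $\zeta$. What remains are the poles at coinciding parameters of the two vectors, and there the residue is a smaller scalar product. The formula follows by induction from Liouville's theorem.

Several ingredients are borrowed. Recursion at coinciding parameters goes back to Korepin \cite{Kor82}, see also \cite{Res86,Sla89}, and the residues of the highest coefficients were studied in \cite{PakRS13}. The cancellation of the spurious poles of the determinant was observed in the $GL(3)$-invariant case in \cite{BelPRS12}, as a test of the final formula. Extracting a Cauchy determinant is a standard device, see \cite{KitKMST09}. Recovering a rational function from its poles along a one-parameter deformation is familiar from scattering amplitudes \cite{BriCFW05}. Our contribution is the choice of deformation, which turns these local properties into a complete proof.

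Sections~\ref{S-N} and~\ref{S-BV} fix the notation and state the sum formula, the only result on Bethe vectors that we use. The determinant representation is stated in section~\ref{S-MR}, and two elementary lemmas in section~\ref{S-AL}. Section~\ref{S-D} contains the proof, and section~\ref{S-C} extends it to vectors with common parameters. Section~\ref{S-Dis} comments on the role of the twist. The two lemmas are proved in appendices~\ref{A-Z} and~\ref{A-C}.

\section{Notation}\label{S-N}

We keep the conventions of \cite{Sla15}. Put
\begin{equation}
h(x,y)=\frac{f(x,y)}{g(x,y)}=\frac{qx-q^{-1}y}{q-q^{-1}},\qquad t(x,y)=\frac{g(x,y)}{h(x,y)},
\end{equation}
so that $h(x,x)=x$ and $1/f(x,x)=0$. A bar marks a set of variables, and $\bar u_j=\bar u\setminus u_j$. A set in the argument of $f$, $g$, $h$, or of the functions $r_1$, $r_3$ below, stands for the product over that set; for example $f(\bar v,\bar u)=\prod_{j,k}f(v_j,u_k)$. A partition into disjoint subsets is written $\bar w\Rightarrow\{\bar w_\so,\bar w_\st\}$. For $\bar w=\{w_1,\dots,w_n\}$ let
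\begin{equation}
\p(\bar w)=\prod_j w_j,\qquad \Delta(\bar w)=\prod_{j>k}g(w_j,w_k),\qquad \Delta'(\bar w)=\prod_{j<k}g(w_j,w_k).
\end{equation}

If two functions have at most a simple pole at $x=y$ and the same residue there, we write ``$A\simeq B$ at $x=y=z$''. The letter $z$ denotes the common value in regular factors. Thus $f(x,y)\simeq z\,g(x,y)\simeq-f(y,x)$.

\section{Bethe vectors}\label{S-BV}

Let $T(w)$ be a monodromy matrix obeying the $RTT$-relation with the $R$-matrix \eqref{R}. We normalize it so that the vacuum eigenvalues of $T_{11},T_{22},T_{33}$ are $r_1(w),1,r_3(w)$. Bethe vectors $\mathbb B^{a,b}(\bar u;\bar v)$ and dual vectors $\mathbb C^{a,b}(\bar u;\bar v)$, with $\#\bar u=a$ and $\#\bar v=b$, are normalized as in \cite{PakRS14,Sla15}.

Fix twist parameters $\kappa_1,\kappa_2,\kappa_3$ with $\kappa_1\kappa_3\ne0$, and put $\mu=\kappa_2/\kappa_1$, $\nu=\kappa_2/\kappa_3$. A vector is \emph{twisted on-shell} if
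\begin{equation}\label{BE}
r_1(u_j)=\mu\,\frac{f(u_j,\bar u_j)}{f(\bar u_j,u_j)}f(\bar v,u_j),\qquad
r_3(v_j)=\nu\,\frac{f(\bar v_j,v_j)}{f(v_j,\bar v_j)}f(v_j,\bar u)
\end{equation}
for all $j$. It is \emph{on-shell} if these equations hold with $\mu$ and $\nu$ replaced by $1$.

For $\#\bar x=\#\bar y=n$ the Izergin determinant \cite{Ize87} and its left and right versions are
\begin{equation}\label{K}
\K_n(\bar x|\bar y)=\Delta'(\bar x)\Delta(\bar y)h(\bar x,\bar y)\det_n t(x_j,y_k),\qquad
\K^{(l)}_n=\p(\bar x)\K_n,\qquad \K^{(r)}_n=\p(\bar y)\K_n.
\end{equation}
For $\#\bar u=\#\bar u'=a$ and $\#\bar v=\#\bar v'=b$ the highest coefficients are
\begin{equation}\label{Z}
\Z^{(l,r)}_{a,b}(\bar u;\bar u'|\bar v;\bar v')=(-q)^{\mp b}\sum
\K^{(r,l)}_b(\bar v|q^2\bar w_\so)\,\K^{(l,r)}_a(\bar w_\st|\bar u)\,\K^{(l,r)}_b(\bar v'|\bar w_\so)\,f(\bar w_\so,\bar w_\st).
\end{equation}
The sum runs over $\bar w=\{\bar u',\bar v\}\Rightarrow\{\bar w_\so,\bar w_\st\}$ with $\#\bar w_\so=b$, and the first superscripts go with the upper sign.

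The sum formula \cite[Proposition 3.1]{PakRS14} gives the scalar product $S_{a,b}=\mathbb C^{a,b}(\buc;\bvc)\,\mathbb B^{a,b}(\bub;\bvb)$ of two vectors on which no Bethe equations are imposed:
\begin{multline}\label{sum}
S_{a,b}=\sum\frac{r_1(\buc_\st)r_1(\bub_\so)r_3(\bvc_\st)r_3(\bvb_\so)}{f(\bvc,\buc)f(\bvb,\bub)}\,
f(\bub_\st,\bub_\so)f(\buc_\so,\buc_\st)f(\bvb_\so,\bvb_\st)f(\bvc_\st,\bvc_\so)\\
\times f(\bvc_\so,\buc_\so)f(\bvb_\st,\bub_\st)\,
\Z^{(l)}_{a-k,n}(\buc_\st;\bub_\st|\bvc_\so;\bvb_\so)\,\Z^{(r)}_{k,b-n}(\bub_\so;\buc_\so|\bvb_\st;\bvc_\st).
\end{multline}
Each of the four sets is split in two in all ways with $\#\buc_\so=\#\bub_\so=k$ and $\#\bvc_\so=\#\bvb_\so=n$, where $0\le k\le a$ and $0\le n\le b$.

\section{Main result}\label{S-MR}

Let $\bar x=\{\ub_1,\dots,\ub_a,\vc_1,\dots,\vc_b\}$ and $C_h=h(\bvc,\bvc)h(\bvc,\bub)h(\bub,\bub)$. Define
\begin{align}
\N^{(u)}(\uc_j,x)&=(-1)^{a-1}t(\uc_j,x)\frac{r_1(x)}{f(\bvc,x)}\frac{h(\buc,x)}{h(x,\bub)}
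+\mu\,t(x,\uc_j)\frac{h(x,\buc)}{h(x,\bub)},\label{Nu}\\
\N^{(v)}(\vb_j,x)&=(-1)^{b-1}t(x,\vb_j)\frac{r_3(x)}{f(x,\bub)}\frac{h(x,\bvb)}{h(\bvc,x)}
+t(\vb_j,x)\frac{h(\bvb,x)}{h(\bvc,x)}.\label{Nv}
\end{align}
We make the assumptions, implicit in \cite{Sla15}, under which all these formulas make sense as written. The Bethe parameters are nonzero, and $r_1,r_3$ are holomorphic near them. The factors $f$ in the Bethe equations and in $f(\bvc,\bub)$ are finite and nonzero.

\begin{prop}[Slavnov]\label{main}
Let $\kappa_3/\kappa_1=q^{2m}$ with $m\in\{0,1\}$, and let $\kappa_2$ be arbitrary. If $\mathbb C^{a,b}(\buc;\bvc)$ is twisted on-shell and $\mathbb B^{a,b}(\bub;\bvb)$ is on-shell, then
\begin{equation}\label{det}
S_{a,b}=P_{a,b}\,\det_{a+b}\begin{pmatrix}x_k^m\,\N^{(u)}(\uc_j,x_k)\\[2pt] \N^{(v)}(\vb_j,x_k)\end{pmatrix},\qquad
P_{a,b}=\p(\bvb)\,\p(\bub)^{1-m}\,C_h\,\Delta'(\buc)\Delta'(\bvb)\Delta(\bar x).
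\end{equation}
The upper block has rows $j=1,\dots,a$, the lower block has rows $j=1,\dots,b$, and $k=1,\dots,a+b$.
\end{prop}

The cases $m=0$ and $m=1$ are Propositions 5.1 and 5.2 of \cite{Sla15}.

\medskip
{\sl Remark.} The intersections $\buc\cap\bub$ and $\bvc\cap\bvb$ may be nonempty, so the norm is included. By the Bethe equations, \eqref{Nu} has zero residue at $x=\uc_j$, and \eqref{Nv} has zero residue at $x=\vb_j$. As in \cite{Sla15}, the matrix entries at these points are the limits in $x$. They contain $r_1'$ and $r_3'$.

\section{Auxiliary lemmas}\label{S-AL}

The first lemma lists what can be read off from \eqref{Z}.

\begin{lemma}\label{L-Z}
The functions $\Z^{(l,r)}_{a,b}(\bar u;\bar u'|\bar v;\bar v')$ are symmetric in each set and homogeneous of degree zero. Moreover:
\begin{enumerate}
\item[(i)] Their only poles are simple ones at $u'_j=u_k$, $v'_j=v_k$, $v_j=u_k$ and $v'_j=u'_k$.
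\item[(ii)] With the coinciding pair omitted from the highest coefficient on the right,
\begin{align*}
\Z^{(l,r)}_{a,b}&\simeq f(u'_a,u_a)f(\bar u'_a,z)f(z,\bar u_a)f(\bar v,z)\,\Z^{(l,r)}_{a-1,b}&&\text{at }u'_a=u_a=z,\\
\Z^{(l,r)}_{a,b}&\simeq f(v'_b,v_b)f(\bar v'_b,z)f(z,\bar v_b)f(z,\bar u')\,\Z^{(l,r)}_{a,b-1}&&\text{at }v'_b=v_b=z.
\end{align*}
\item[(iii)] For generic arguments $\Z^{(l,r)}_{a,b}(\bar u;\zeta\bar u'|\bar v;\zeta\bar v')$ is bounded as $\zeta\to0$ and as $\zeta\to\infty$. If $a+b>0$, then $\Z^{(l)}_{a,b}\to0$ as $\zeta\to0$, and $\Z^{(r)}_{a,b}\to0$ as $\zeta\to\infty$.
\end{enumerate}
\end{lemma}

The second lemma is a partial fraction expansion. We need it only to estimate the determinant.

\begin{lemma}\label{L-C}
For generic sets $\bar y$, $\bar z$ of equal cardinality put $c_{ji}=g(y_i,\bar y_i)/g(y_i,\bar z_j)$. Then $\det c=\Delta'(\bar y)/\Delta'(\bar z)$, and for $\sigma\in\{0,1\}$
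\begin{equation}\label{rows}
\begin{aligned}
\sum_i c_{ji}\,y_i^\sigma\,t(x,y_i)\frac{h(x,\bar y)}{h(x,\bar z)}
&=\frac{x^{\sigma-1}}{h(x,z_j)}\left(\frac{f(x,\bar y)}{f(x,\bar z_j)}-q^{2\sigma-1}\right),\\
\sum_i c_{ji}\,y_i^\sigma\,t(y_i,x)\frac{h(\bar y,x)}{h(\bar z,x)}
&=\frac{x^{\sigma-1}}{h(z_j,x)}\left(\frac{f(\bar y,x)}{f(\bar z_j,x)}-q^{1-2\sigma}\right).
\end{aligned}
\end{equation}
\end{lemma}

\section{Derivation of the determinant representation}\label{S-D}

In this section $\buc\cap\bub=\bvc\cap\bvb=\emptyset$. We eliminate $r_1$ and $r_3$ from both sides of \eqref{det} by the Bethe equations. The sum \eqref{sum} becomes
\begin{multline}\label{Son}
\mathcal S_{a,b}=\sum\mu^{a-k}\nu^{b-n}
f(\bub_\so,\bub_\st)f(\buc_\st,\buc_\so)f(\bvb_\st,\bvb_\so)f(\bvc_\so,\bvc_\st)\,f(\bvc_\st,\buc_\st)f(\bvb_\so,\bub_\so)\\
\times\Z^{(l)}_{a-k,n}(\buc_\st;\bub_\st|\bvc_\so;\bvb_\so)\,\Z^{(r)}_{k,b-n}(\bub_\so;\buc_\so|\bvb_\st;\bvc_\st).
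\end{multline}
The right-hand side of \eqref{det} becomes $\mathcal D_{a,b}=P_{a,b}\det\mathcal N_j(x_k)$, where
\begin{equation}\label{Non}
\begin{aligned}
\mathcal N_j(x)&=x^m\left(\mu\,t(x,\uc_j)\frac{h(x,\buc)}{h(x,\bub)}+\beta(x)\,t(\uc_j,x)\frac{h(\buc,x)}{h(\bub,x)}\right),
&\quad\beta(x)&=\frac{f(\bvb,x)}{f(\bvc,x)},\\
\mathcal N_{a+j}(x)&=\nu\,\alpha(x)\,t(x,\vb_j)\frac{h(x,\bvb)}{h(x,\bvc)}+t(\vb_j,x)\frac{h(\bvb,x)}{h(\bvc,x)},
&\alpha(x)&=\frac{f(x,\buc)}{f(x,\bub)}.
\end{aligned}
\end{equation}
The term with $\beta$ is absent for $x\in\bvc$, and the term with $\alpha$ is absent for $x\in\bub$. We prove that $\mathcal S_{a,b}=\mathcal D_{a,b}$ as rational functions of $2(a+b)$ independent variables.

\subsection{Three characteristic properties}

Let $X_{a,b}$ be rational functions of $\buc,\bvc,\bub,\bvb$, symmetric in each set, with $X_{0,0}=1$. Both $\mathcal S_{a,b}$ and $\mathcal D_{a,b}$ are of this kind. Fix generic values of the variables, and let $X_{a,b}(\zeta)$ be the result of the substitution
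\begin{equation}
\bub\to\zeta\bub,\qquad \bvb\to\zeta\bvb.
\end{equation}
Consider the following properties for $a+b>0$.
\begin{enumerate}
\item[(A)] For $0<|\zeta|<\infty$ the function $X_{a,b}(\zeta)$ is regular, except for at most simple poles at $\zeta=\uc_j/\ub_k$ and $\zeta=\vc_j/\vb_k$.
\item[(B)] At $\uc_a=\ub_a=z$ and at $\vc_b=\vb_b=z$, respectively,
\begin{align}
X_{a,b}&\simeq f(\ub_a,\uc_a)\bigl[\mu f(z,\buc_a)f(\bub_a,z)f(\bvc,z)-f(\buc_a,z)f(z,\bub_a)f(\bvb,z)\bigr]X_{a-1,b},\label{Bu}\\
X_{a,b}&\simeq f(\vc_b,\vb_b)\bigl[\nu f(z,\bvb_b)f(\bvc_b,z)f(z,\buc)-f(\bvb_b,z)f(z,\bvc_b)f(z,\bub)\bigr]X_{a,b-1}.\label{Bv}
\end{align}
\item[(C)] $X_{a,b}(\zeta)$ tends to zero as $\zeta\to0$ and is bounded as $\zeta\to\infty$.
\end{enumerate}

At most one family has these properties. Indeed, suppose that two families agree for smaller values of $a+b$. By (A), (B) and symmetry, their difference has no poles for $0<|\zeta|<\infty$. By (C) and Liouville's theorem it is zero. It remains to check (A)--(C) for $\mathcal S_{a,b}$ and $\mathcal D_{a,b}$.

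\subsection{The sum over partitions}

Every explicit factor $f$ in \eqref{Son} involves two parameters of the same vector, so it does not depend on $\zeta$. The primed arguments of $\Z^{(l)}$ are multiplied by $\zeta$. By homogeneity, those of $\Z^{(r)}$ are in effect multiplied by $\zeta^{-1}$. Hence (A) and (C) follow term by term from parts (i) and (iii) of lemma~\ref{L-Z}.

A term of \eqref{Son} is singular at $\uc_a=\ub_a=z$ only if both variables lie in the subsets II or both lie in the subsets I. By part (ii) it then reduces to a term of $\mathcal S_{a-1,b}$ multiplied, respectively, by
\begin{align*}
&f(\ub_a,\uc_a)f(\bub_\st,z)f(z,\buc_\st)f(\bvc_\so,z)\cdot\mu f(\bub_\so,z)f(z,\buc_\so)f(\bvc_\st,z),\\
&f(\uc_a,\ub_a)f(\buc_\so,z)f(z,\bub_\so)f(\bvb_\st,z)\cdot f(\buc_\st,z)f(z,\bub_\st)f(\bvb_\so,z).
\end{align*}
Here the subsets no longer contain $z$, and the factors after the dot come from the first line of \eqref{Son}. These products do not depend on the partition, and their sum gives \eqref{Bu}. At $\vc_b=\vb_b=z$ the corresponding products are
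\begin{align*}
&f(\vc_b,\vb_b)f(\bvc_\st,z)f(z,\bvb_\st)f(z,\buc_\so)\cdot\nu f(\bvc_\so,z)f(z,\bvb_\so)f(z,\buc_\st),\\
&f(\vb_b,\vc_b)f(\bvb_\so,z)f(z,\bvc_\so)f(z,\bub_\st)\cdot f(\bvb_\st,z)f(z,\bvc_\st)f(z,\bub_\so),
\end{align*}
and they give \eqref{Bv}.

\subsection{The determinant}

\paragraph{Property (A).} In \eqref{Non} the denominator $h$ of each function $t$ cancels against the adjacent product. So, apart from the poles allowed in (A), there are only two kinds of possible poles in $\zeta$. Writing $x=\ub_k$ and $y=\vc_l$, they lie at $x=y$ and at $x=q^2y$.

At $x=y$ the factor $\Delta(\bar x)$ has a simple pole. But there $\beta(x)=\alpha(y)=0$, so the columns $x$ and $y$ coincide and the pole cancels.

At $x=q^2y$, that is at $h(y,x)=0$, the factor $C_h$ has a zero. The columns $x$ and $y$ have simple poles, and the other columns are regular. The singular terms of these two columns are
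\begin{equation}\label{cols}
\frac{h(\bvb,x)}{h(\bvc,x)}\begin{pmatrix}\rho\,x^m\,t(\uc_j,x)\\ t(\vb_j,x)\end{pmatrix},\qquad
\frac{h(y,\buc)}{h(y,\bub)}\begin{pmatrix}\mu\,y^m\,t(y,\uc_j)\\ \nu\rho'\,t(y,\vb_j)\end{pmatrix},
\end{equation}
where
\[
\rho=\frac{g(\bvb,x)h(\buc,x)}{g(\bvc,x)h(\bub,x)},\qquad
\rho'=\frac{h(y,\bvb)g(y,\buc)}{h(y,\bvc)g(y,\bub)}.
\]
For $x=q^2y$ and any $w$ we have $g(w,x)h(y,w)=-q^{-1}$ and $h(w,x)g(y,w)=-q$. Therefore $\rho\rho'=1$ and $t(y,w)=q^2t(w,x)$. The condition $\kappa_3/\kappa_1=q^{2m}$ gives $\mu y^m=\nu x^m$, so the second vector in parentheses in \eqref{cols} is $q^2\nu\rho'$ times the first. The double pole of the determinant thus cancels, and $C_h$ removes the simple pole.

\paragraph{Property (B).} At $\uc_a=\ub_a=z$ the only singular entry is the diagonal entry $\mathcal N_a(\ub_a)$. In its minor the coinciding pair cancels from every ratio in \eqref{Non}, which leaves the matrix of $\mathcal D_{a-1,b}$. Furthermore,
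\begin{align*}
\mathcal N_a(\ub_a)&\simeq z^{m-2}f(\ub_a,\uc_a)\left[\mu\frac{h(z,\buc_a)}{h(z,\bub_a)}-\beta(z)\frac{h(\buc_a,z)}{h(\bub_a,z)}\right],\\
P_{a,b}/P_{a-1,b}&=z^{2-m}f(\bvc,z)\,h(z,\bub_a)h(\bub_a,z)\,g(\buc_a,z)g(z,\bub_a).
\end{align*}
Since $g(\buc_a,z)g(z,\bub_a)=g(z,\buc_a)g(\bub_a,z)$, the product of these two expressions is the coefficient in \eqref{Bu}. In the same way, at $\vc_b=\vb_b=z$,
\begin{align*}
\mathcal N_{a+b}(\vc_b)&\simeq z^{-2}f(\vc_b,\vb_b)\left[\nu\,\alpha(z)\frac{h(z,\bvb_b)}{h(z,\bvc_b)}-\frac{h(\bvb_b,z)}{h(\bvc_b,z)}\right],\\
P_{a,b}/P_{a,b-1}&=z^{2}f(z,\bub)\,h(z,\bvc_b)h(\bvc_b,z)\,g(\bvb_b,z)g(z,\bvc_b),
\end{align*}
and we obtain \eqref{Bv}.

\paragraph{Property (C).} Choose $\sigma\in\{0,1\}$. Apply the row operations \eqref{rows} to the first $a$ rows, with $(\bar y,\bar z)=(\buc,\bub)$ and exponent $\sigma$. Apply them to the last $b$ rows with $(\bar y,\bar z)=(\bvb,\bvc)$ and exponent $1-\sigma$. If $\mathcal M$ is the new matrix, then
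\begin{equation}\label{DM}
\mathcal D_{a,b}=\frac{\p(\bvb)^\sigma\,\p(\bub)^{2-m}\,\p(\bvc)}{\p(\buc)^\sigma}\,
f(\bvc,\bub)\prod_{j\ne k}f(\ub_j,\ub_k)\prod_{j\ne k}f(\vc_j,\vc_k)\;\det\mathcal M.
\end{equation}
As $\zeta\to0$ or $\zeta\to\infty$, the function $f$ of two different Bethe parameters is either constant or tends to $q^{\pm1}$. So the factor in front of $\det\mathcal M$ is $O(\zeta^{(2-m)a+\sigma b})$, and by \eqref{rows}
\[
\mathcal M_{jk}=x_k^{e_j}\left(\frac{O(1)}{h(x_k,x_j)}+\frac{O(1)}{h(x_j,x_k)}\right),\qquad
e_j=\begin{cases}m+\sigma-1,&j\le a,\\ -\sigma,&j>a.\end{cases}
\]
Only $x_1,\dots,x_a$ are proportional to $\zeta$. Take $\sigma=0$ for $\zeta\to\infty$ and $\sigma=1$ for $\zeta\to0$. In blocks of sizes $a$ and $b$ we get
\[
\mathcal M=\begin{pmatrix}O(\zeta^{m-2})&O(\zeta^{-1})\\ O(\zeta^{-1})&O(1)\end{pmatrix}\quad(\zeta\to\infty),\qquad
\mathcal M=\begin{pmatrix}O(\zeta^{m-1})&O(1)\\ O(\zeta^{-1})&O(1)\end{pmatrix}\quad(\zeta\to0).
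\]
Each term of $\det\mathcal M$ takes the same number $n\le\min(a,b)$ of entries from the two off-diagonal blocks, and $a-n$ entries from the upper left block. Its contribution to \eqref{DM} is therefore
\begin{equation}\label{orders}
O(\zeta^{-mn})\quad(\zeta\to\infty),\qquad O(\zeta^{a+b-mn})\quad(\zeta\to0).
\end{equation}
For $m\in\{0,1\}$ this gives (C).

\medskip
Hence $\mathcal S_{a,b}=\mathcal D_{a,b}$. Both functions are regular under the assumptions of section~\ref{S-MR} when $\buc\cap\bub=\bvc\cap\bvb=\emptyset$, so \eqref{det} is proved in this case.

\section{Coinciding Bethe parameters}\label{S-C}

The remaining case follows by continuity. For any holomorphic $r_1,r_3$ the sum \eqref{sum} is regular at $\uc_j=\ub_k$ and at $\vc_j=\vb_k$: by lemma~\ref{L-Z}(ii), the terms with the coinciding pair in the subsets I and in the subsets II have opposite residues. We regard \eqref{det} as a statement about this sum, so we are free to change $r_1$ and $r_3$.

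Let $\omega$ be a polynomial with a simple zero at each of the given Bethe parameters. Replace $r_1,r_3$ by $r_1+s\omega$, $r_3+s\omega$. Both systems of Bethe equations still hold, and both sides of \eqref{det} are polynomials in $s$. So it suffices to treat large $s$.

The twisted equations for $\bar y=\{\buc,\bvc\}$ now have the form
\[
r(y_j)+s\,\omega(y_j)=\kappa_2\Psi_j(\bar y),\qquad j=1,\dots,a+b,
\]
where $r$ is $r_1$ or $r_3$, and $\Psi_j$ is regular and nonzero. Their Jacobian matrix is $s\operatorname{diag}(\omega'(y_j))+O(1)$, which is invertible for large $s$. Thus $\bar y$ extends to a solution holomorphic in $\kappa_2$, and at the given point
\[
\frac{dy_j}{d\kappa_2}=\frac{\Psi_j(\bar y)}{s\,\omega'(y_j)}+O(s^{-2})\ne0.
\]
A small change of $\kappa_2$, with $\kappa_1,\kappa_3,\bub,\bvb$ fixed, therefore removes all coincidences, and section~\ref{S-D} applies. Both sides of \eqref{det} are continuous in $\kappa_2$. For the determinant this holds because the residues of \eqref{Nu} at $x=\uc_j$ and of \eqref{Nv} at $x=\vb_j$ vanish for every $\kappa_2$. Letting $\kappa_2$ return to its given value completes the proof of proposition~\ref{main}.\qed

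\section{Discussions}\label{S-Dis}

The scalar product satisfies (A)--(C) for every twist, so these properties determine it also when no determinant formula is known. The restriction on the twist comes from the determinant alone, and it has two separate sources. The relation $\kappa_3/\kappa_1=q^{2m}$ is used only to cancel the pole at $\ub_k=q^2\vc_l$, and that step works for every integer $m$. The estimates \eqref{orders} then need $m\ge0$ at infinity and $m\le1$ at zero. This is how the two values $1$ and $q^2$ found in \cite{Sla15} arise here. The argument does not exclude determinants of another shape for other twists.

\appendix

\section{Proof of lemma~\ref{L-Z}}\label{A-Z}

We begin with the standard properties of the Izergin determinant. In \eqref{K} the poles of $\Delta'(\bar x)\Delta(\bar y)$ cancel by antisymmetry, and the poles at $h(x_j,y_k)=0$ cancel against $h(\bar x,\bar y)$. Also $\K_n$ decays in each variable at infinity. Hence $\K_n(\bar x|\bar y)\prod_{j,k}(x_j-y_k)$ is a polynomial of degree less than $n$ in each variable, symmetric in $\bar x$ and in $\bar y$.

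It follows that $\K^{(l,r)}_n$, which is homogeneous of degree zero, stays bounded when some elements of one of its two sets are scaled to $0$ or to $\infty$. In such a limit
\begin{equation}\label{K0}
\K^{(l)}_n\to0\ \text{ if some $x_j\to0$ or $y_j\to\infty$},\qquad
\K^{(r)}_n\to0\ \text{ if some $y_j\to0$ or $x_j\to\infty$}.
\end{equation}
At the two poles of the entry $t(x_n,y_n)$ only its product with the complementary minor contributes. This gives
\begin{align}
\K^{(l,r)}_n(\bar x|\bar y)&\simeq f(x_n,y_n)f(\bar x_n,z)f(z,\bar y_n)\,\K^{(l,r)}_{n-1}(\bar x_n|\bar y_n)&&\text{at }x_n=y_n=z,\label{Kres}\\
\K^{(l,r)}_n(\bar x|\bar y)&=(-q)^{\mp1}\,\K^{(l,r)}_{n-1}(\bar x_n|\bar y_n)&&\text{at }y_n=q^2x_n.\label{Kred}
\end{align}
The symmetry and homogeneity of \eqref{Z} are now clear.

(i) Regard $\bar w$ in \eqref{Z} for a moment as a set of independent variables. The sum is symmetric in them, so the simple poles of $f(\bar w_\so,\bar w_\st)$ cancel. Now let $\bar w=\{\bar u',\bar v\}$. The first Izergin determinant could give a pole at $v_j=q^2w$ with $w\in\bar w_\so$. If $v_j\in\bar w_\st$, the zero of $f(w,v_j)$ cancels it. If $v_j\in\bar w_\so$, this determinant does not depend on $v_j$, by \eqref{Kred}. The other two determinants have only the listed poles.

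(ii) A term is singular at $u'_a=u_a=z$ only if $u'_a\in\bar w_\st$. Apply \eqref{Kres} to the second determinant. The resulting factor $f(\bar w_\st\setminus u'_a,z)$ combines with $f(\bar w_\so,z)$ into $f(\bar u'_a,z)f(\bar v,z)$, and the remaining sum is $\Z^{(l,r)}_{a-1,b}$.

A term is singular at $v'_b=v_b=z$ only if $v_b\in\bar w_\so$. Apply \eqref{Kres} to the third determinant and \eqref{Kred} to the first, which turns $(-q)^{\mp b}$ into $(-q)^{\mp(b-1)}$. The factor $f(z,\bar w_\so\setminus v_b)$ combines with $f(z,\bar w_\st)$ into $f(z,\bar v_b)f(z,\bar u')$, and the remaining sum is $\Z^{(l,r)}_{a,b-1}$.

(iii) In each determinant in \eqref{Z} one of the two sets is entirely primed or entirely unprimed. By homogeneity we may hold that set fixed, so every factor is bounded. If $a>0$, then $u'_1$ lies in $\bar w_\so$ or in $\bar w_\st$, and by \eqref{K0} the first or the second determinant tends to zero in the stated limit. If $a=0$ and $b>0$, the third determinant $\K^{(l,r)}_b(\zeta\bar v'|\bar v)$ does.\qed

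\section{Proof of lemma~\ref{L-C}}\label{A-C}

We have $c_{ji}=g(y_i,z_j)\,g(y_i,\bar y_i)/g(y_i,\bar z)$ and $\prod_ig(y_i,\bar y_i)=\Delta(\bar y)\Delta'(\bar y)$. The value of $\det c$ then follows from the Cauchy determinant $\det g(y_i,z_j)=g(\bar y,\bar z)/\bigl(\Delta(\bar y)\Delta'(\bar z)\bigr)$. Next,
\[
\sum_ic_{ji}\,g(x,y_i)=\frac{g(x,\bar y)}{g(x,\bar z_j)},\qquad
\sum_i\frac{c_{ji}}{h(x,y_i)}=\frac{h(x,\bar z_j)}{h(x,\bar y)}.
\]
The first equality is the partial fraction expansion in $x$, and the second is the first with $x$ replaced by $q^2x$. Together with
\[
x^{1-\sigma}y^\sigma\,t(x,y)=g(x,y)-\frac{q^{2\sigma-1}}{h(x,y)},\qquad\sigma=0,1,
\]
they give the first line of \eqref{rows}. The substitution $q\to q^{-1}$ leaves $c$ unchanged and exchanges the two arguments of $f$, $g$, $h$ and $t$. This gives the second line.\qed

\begin{thebibliography}{99}

\bibitem{FadST79} L.~D.~Faddeev, E.~K.~Sklyanin, L.~A.~Takhtajan, \emph{Quantum inverse problem method. I}, Theor. Math. Phys. {\bf 40} (1979) 688.

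\bibitem{KulR83} P.~P.~Kulish, N.~Yu.~Reshetikhin, \emph{Diagonalisation of $GL(N)$ invariant transfer matrices and quantum $N$-wave system (Lee model)}, J. Phys. A {\bf 16} (1983) L591.

\bibitem{Res86} N.~Yu.~Reshetikhin, \emph{Calculation of the norm of Bethe vectors in models with $SU(3)$-symmetry}, Zap. Nauchn. Sem. LOMI {\bf 150} (1986) 196.

\bibitem{BelPRS12} S.~Belliard, S.~Pakuliak, E.~Ragoucy, N.~A.~Slavnov, \emph{The algebraic Bethe ansatz for scalar products in $SU(3)$-invariant integrable models}, J. Stat. Mech. (2012) P10017, arXiv:1207.0956.

\bibitem{PakRS13} S.~Pakuliak, E.~Ragoucy, N.~A.~Slavnov, \emph{Scalar products in models with $GL(3)$ trigonometric $R$-matrix. Highest coefficient}, Theor. Math. Phys. {\bf 178} (2014) 314, arXiv:1311.3500.

\bibitem{PakRS14} S.~Pakuliak, E.~Ragoucy, N.~A.~Slavnov, \emph{Scalar products in models with $GL(3)$ trigonometric $R$-matrix. General case}, Theor. Math. Phys. {\bf 180} (2014) 795, arXiv:1401.4355.

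\bibitem{Sla15} N.~A.~Slavnov, \emph{Scalar products in $GL(3)$-based models with trigonometric $R$-matrix. Determinant representation}, J. Stat. Mech. (2015) P03019, arXiv:1501.06253.

\bibitem{Sla89} N.~A.~Slavnov, \emph{Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe ansatz}, Theor. Math. Phys. {\bf 79} (1989) 502.

\bibitem{BelS19} S.~Belliard, N.~A.~Slavnov, \emph{Why scalar products in the algebraic Bethe ansatz have determinant representation}, JHEP {\bf 10} (2019) 103, arXiv:1908.00032.

\bibitem{Lia19} A.~Liashyk, \emph{New approach to scalar products of Bethe vectors}, arXiv:1907.11875.

\bibitem{HutLPRS18} A.~Hutsalyuk, A.~Liashyk, S.~Z.~Pakuliak, E.~Ragoucy, N.~A.~Slavnov, \emph{Scalar products and norm of Bethe vectors for integrable models based on $U_q(\widehat{\mathfrak{gl}}_n)$}, SciPost Phys. {\bf 4} (2018) 006, arXiv:1711.03867.

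\bibitem{Whe13} M.~Wheeler, \emph{Multiple integral formulae for the scalar product of on-shell and off-shell Bethe vectors in $SU(3)$-invariant models}, Nucl. Phys. B {\bf 875} (2013) 186, arXiv:1306.0552.

\bibitem{Kor82} V.~E.~Korepin, \emph{Calculation of norms of Bethe wave functions}, Commun. Math. Phys. {\bf 86} (1982) 391.

\bibitem{KitKMST09} N.~Kitanine, K.~K.~Kozlowski, J.~M.~Maillet, N.~A.~Slavnov, V.~Terras, \emph{Algebraic Bethe ansatz approach to the asymptotic behavior of correlation functions}, J. Stat. Mech. (2009) P04003, arXiv:0808.0227.

\bibitem{BriCFW05} R.~Britto, F.~Cachazo, B.~Feng, E.~Witten, \emph{Direct proof of the tree-level scattering amplitude recursion relation in Yang--Mills theory}, Phys. Rev. Lett. {\bf 94} (2005) 181602.

\bibitem{Ize87} A.~G.~Izergin, \emph{Partition function of the six-vertex model in a finite volume}, Sov. Phys. Dokl. {\bf 32} (1987) 878.

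\end{thebibliography}

\end{document}
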